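\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\snorm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lcm}{lcm}

\title{Polynomials at the primes are never well-distributed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that no real polynomial is well-distributed modulo one along the primes, in the sense of Hlawka and Petersen. The linear case was a question of Erd\H{o}s and was settled recently. We obtain the same conclusion for generalized polynomials, by showing that every nil-Bohr set with infinitely many primes contains arbitrarily long strings of consecutive primes with bounded gaps. No Diophantine hypothesis is needed.
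\end{abstract}
\maketitle

\section{Introduction}
We consider the distribution modulo one of polynomials at consecutive primes. Following Hlawka \cite{Hla55} and Petersen \cite{Pet56}, a real sequence $(x_n)$ is \emph{well-distributed} if for each interval $I\subseteq[0,1)$,
\[
\frac1m\,\#\{r<n\le r+m:\{x_n\}\in I\}\longrightarrow |I|\qquad(m\to\infty)
\]
uniformly in $r$. Let $f$ be a real polynomial with an irrational nonconstant coefficient, and let $p_n$ be the $n$th prime. Then $(f(n))$ is well-distributed \cite{Law59} and $(f(p_n))$ is uniformly distributed \cite{Rhi73}. This leaves the question of whether $(f(p_n))$ can be well-distributed. Erd\H{o}s \cite{Erd64} asked this for linear $f$, and we answer it in every degree.

Section~\ref{sec:poly} shows that the answer is always negative. For any $m$ and $\delta$, and all large $N$, we find $m$ consecutive primes of size about $N$ on which $f$ varies by less than $\delta$ modulo one. These primes lie in an interval whose length depends only on $m$ and $\delta$.

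Section~\ref{sec:bohr} extends Shiu's theorem \cite{Shiu00} on strings of congruent primes from residue classes to all nil-Bohr sets. It follows that no generalized polynomial is well-distributed along the primes.

Section~\ref{sec:sieve} proves the sieve theorem behind both results. It uses the sieve of Maynard \cite{May15,May16} and Tao, the theory of polynomial orbits of Green and Tao \cite{GT12a,GT12b}, and a device of Banks, Freiberg, and Turnage-Butterbaugh \cite{BFT15} for making primes consecutive. It also uses a weak form of the Bombieri--Vinogradov theorem for nilsequences of Shao and Ter\"av\"ainen \cite{ST21}.

Throughout, $[X]$ is the set of positive integers up to $X$, $\snorm{\cdot}$ is the distance to the nearest integer, and $\tau$ is the divisor function.

\subsection*{Comment on the use of AI}
An AI model produced the arguments and the text of this paper. They have not been refereed or formally verified.

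\section{Fractional parts of $f(p)$}\label{sec:poly}
Erd\H{o}s \cite{Erd64} expected that $(\alpha p_n)$ is well-distributed for no $\alpha$. Champagne, L\^e, Liu, and Wooley \cite{CLLW24} used Shiu's theorem to construct a Liouville number for which well-distribution fails. Alexeev, Putterman, Sawhney, Sellke, and Valiant \cite{APSSV26} then treated every $\alpha$. Their proof uses the fact that $\alpha p-\alpha p'$ depends only on $p-p'$. Already for $f(n)=\alpha n^2$, the difference $f(n+h)-f(n)=2\alpha hn+\alpha h^2$ also depends on where the primes are located.

In higher degree, Shao and Ter\"av\"ainen \cite{ST21} proved that the primes satisfying a condition such as $\snorm{\alpha p^s}<\delta$ exhibit bounded gaps (see also the earlier work of Benatar \cite{Ben15}, which has a Diophantine hypothesis). To rule out well-distribution one needs a condition of this kind for \emph{every} prime in a long string. We prove the following statement, which is uniform in the coefficients.

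\begin{theorem}\label{thm:poly}
There is an absolute constant $c$ with the following property. Let $s,m\ge1$ and $0<\delta\le1/2$, and let $N$ be sufficiently large in terms of $s,m,\delta$. For every real polynomial $f$ of degree at most $s$, there are consecutive primes $p_{r+1},\ldots,p_{r+m}\in[N,3N]$ such that
\[
\snorm{f(p_{r+i})-f(p_{r+j})}<\delta\qquad(1\le i,j\le m)
\]
and
\[
p_{r+m}-p_{r+1}\le e^{cm}\delta^{-1}\log(1/\delta).
\]
In particular, $(f(p_n))_{n\ge1}$ is not well-distributed for any real polynomial $f$.
\end{theorem}

For $m\ge2$, the example $f(n)=\sqrt2\,n$ shows that the dependence on $\delta$ is optimal up to the logarithm.

The idea is to postpone the choice of the tuple to be sieved. We start with an admissible set $\cH$ much larger than the sieve requires. For each $n$, the pigeonhole principle gives a large subset $J\subseteq\cH$ on which $h\mapsto f(n+h)$ is almost constant modulo one, but $J$ depends on $n$. We therefore pass to a long progression on which the vector $(f(n+h))_{h\in\cH}$ is very well equidistributed in a coset of a subtorus. One $J$ works for a positive proportion of this progression, and this event is nearly independent of both the sieve weights and the primes.

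We formulate the resulting sieve theorem for filtered nilmanifolds $G/\Gamma$ and polynomial sequences $g\colon\Z\to G$ in the sense of \cite{GT12a}; in particular $G$ is connected and simply connected. In this section we only need the case where $G/\Gamma$ is a torus and $g$ is a vector of real polynomials of degree at most $s$. Call a finite set $\cH$ of nonnegative integers \emph{$W$-admissible} if for every prime $p$ there is a multiple $n$ of $W$ with $p\nmid\prod_{h\in\cH}(n+h)$.

\begin{theorem}\label{thm:sieve}
For every $m\ge1$ there is a positive integer $k\le e^{O(m)}$ with the following property. Fix an integer $W\ge1$, a $W$-admissible set $\cH$, a filtered nilmanifold $G/\Gamma$, and a Lipschitz function $F_J\colon G/\Gamma\to[0,1]$ for each $k$-element set $J\subseteq\cH$. Let $N$ be sufficiently large in terms of these data, and let $g$ be any polynomial sequence such that
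\begin{equation}\label{eq:cover}
\sum_J F_J(g(n)\Gamma)\ge1\qquad\text{whenever }W\mid n.
\end{equation}
Then there are a set $J$ and a multiple $n\in[N,2N]$ of $W$ such that $F_J(g(n)\Gamma)>0$ and $n+J$ contains $m$ consecutive primes.
\end{theorem}

The proof is given in Section~\ref{sec:sieve}. It is essential that $k$ depends only on $m$, since $\cH$ and $G/\Gamma$ will be chosen in terms of $k$.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Take $k$ from Theorem~\ref{thm:sieve} and put $K=k\lceil2/\delta\rceil$. Let $\cH$ consist of the $K$ smallest primes exceeding $K$. This set misses the class $0$ modulo each prime $p\le K$, and it is too small to cover all classes modulo a larger prime. Hence it is $1$-admissible. Moreover,
\[
\max\cH\ll K\log K\le e^{O(m)}\delta^{-1}\log(1/\delta).
\]
On the torus $(\R/\Z)^{\cH}$, set $g(n)=(f(n+h))_{h\in\cH}$ and
\[
F_J(y)=\max\Big(0,\min\Big(1,\,2-\frac2\delta\diam\{y_h:h\in J\}\Big)\Big).
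\]
Cut $\R/\Z$ into $\lceil2/\delta\rceil$ equal arcs. For any $y$, one arc contains at least $k$ coordinates of $y$, so $F_J(y)=1$ for some $J$. Thus \eqref{eq:cover} holds. Since $F_J(y)>0$ only when $\diam\{y_h:h\in J\}<\delta$, Theorem~\ref{thm:sieve} provides the required primes.

For the last assertion take $\delta=1/10$. The $m$ values $\{f(p_{r+i})\}$ lie in an arc of length $1/5$, so they miss one of $[0,1/3)$, $[1/3,2/3)$, $[2/3,1)$. One of these three intervals is therefore missed by arbitrarily long strings.
\end{proof}

\section{Strings of primes in nil-Bohr sets}\label{sec:bohr}
Shiu \cite{Shiu00} proved that each reduced residue class contains arbitrarily long strings of consecutive primes, and by \cite{BFT15,May16} these can be taken to have bounded gaps. Clusters of primes in Beatty sequences were found by Chua, Park, and Smith \cite{CPS15} and by Baker and Zhao \cite{BZ16}. Balakrishnan, Houde, Hovhannisyan, Manskova, and Wang \cite{BHHMW23} found strings of consecutive primes with $\{f(p)\}$ in a given open set, when $f$ is a linear combination of real powers whose largest exponent is not an integer.

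A \emph{nilsystem} $(Z,T)$ is a translation $T$ of a compact quotient $Z$ of a nilpotent Lie group, not necessarily connected, by a discrete subgroup. By a \emph{nil-Bohr set} we mean a set $\{n:T^nx\in U\}$ with $x\in Z$ and $U\subseteq Z$ open (compare \cite{HK11}). Orbit closures in nilsystems are minimal nilsystems \cite{Lei05}, so nothing is lost by assuming minimality. In that case $T$ permutes the finitely many connected components of $Z$ cyclically.

\begin{theorem}\label{thm:bohr}
Let $(Z,T)$ be a minimal nilsystem with $q$ connected components, let $x\in Z$, and let $U\subseteq Z$ be open. The following are equivalent.
\begin{enumerate}
\item[(i)] There are infinitely many primes $p$ with $T^px\in U$.
\item[(ii)] The set $U$ meets the component of $T^ax$ for some $a$ coprime to $q$.
\item[(iii)] For every $m$ there is $C$ such that, for all large $N$, there are consecutive primes $p_{r+1},\ldots,p_{r+m}\in[N,3N]$ with $p_{r+m}-p_{r+1}\le C$ and $T^{p_{r+i}}x\in U$ for $1\le i\le m$.
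\end{enumerate}
\end{theorem}

We need a single admissible set whose translates all visit $U$ many times. The squares provide one, since they omit a residue class modulo every odd prime. We use two known facts.
\begin{itemize}
\item A minimal nilsystem embeds in a nilsystem $G/\Gamma$ with $G$ connected and simply connected (Leibman \cite{Lei05}).
\item If $(Y,S)$ is a minimal nilsystem and $Y$ is connected, then $(S^{j^2}y)_{j\ge1}$ is equidistributed in $Y$ for every $y\in Y$ (Frantzikinakis \cite{Fra08}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:bohr}]
Clearly (iii) implies (i), and (i) implies (ii) on taking $a$ to be a prime not dividing $q$ with $T^ax\in U$.

Assume (ii) and put $W=2q$. Adding a multiple of $q$ to $a$, we may assume that $a>0$ and $(a,W)=1$. Let $Y$ be the component of $T^ax$ and let $S=T^W$. The map $T^q$ is minimal on $Y$, and $Y$ is connected, so $S$ is also minimal on $Y$.

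Embed $Z$ in $G/\Gamma$ as above and fix $z\in U\cap Y$. Choose a Lipschitz function $F\colon G/\Gamma\to[0,1]$ which vanishes on $Z\setminus U$ and equals $1$ on an open neighborhood $V$ of $z$. With $k$ as in Theorem~\ref{thm:sieve}, define
\[
Y_K=\{y\in Y: S^{j^2}y\in V\text{ for at least $k$ values of }j\in[K]\}.
\]
These sets are open in $Y$ and increase with $K$. By the second fact they cover $Y$. Compactness gives $K$ with $Y_K=Y$. Put
\[
\cH=\{a+Wj^2:j\in[K]\}.
\]
No element of $\cH$ is divisible by a prime factor of $W$. Any other prime $p$ is odd, and $\cH$ occupies at most $(p+1)/2<p$ classes modulo $p$. Hence $\cH$ is $W$-admissible.

On $(G/\Gamma)^{\cH}$ consider the polynomial orbit $n\mapsto(T^{n+h}x)_{h\in\cH}$ and the functions $F_J(y)=\prod_{h\in J}F(y_h)$. If $W\mid n$, then $T^{n+a}x\in Y=Y_K$, so \eqref{eq:cover} holds. Theorem~\ref{thm:sieve} now gives (iii) with $C=WK^2$.
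\end{proof}

A \emph{generalized polynomial} is a function built from real polynomials by addition, multiplication, and taking integer parts; an example is $\alpha n\lfloor\beta n^2\rfloor$.

\begin{theorem}\label{thm:gp}
For every generalized polynomial $f$, the sequence $(f(p_n))_{n\ge1}$ is not well-distributed.
\end{theorem}
\begin{proof}
By the theorem of Bergelson and Leibman \cite{BL07}, we have $\{f(n)\}=F(T^nx)$ for a minimal nilsystem $(Z,T)$, a point $x\in Z$, and a piecewise polynomial function $F$. Such a function is continuous on a dense open subset of $Z$. The component of $Tx$ therefore contains a nonempty open set $U$ on which $F$ varies by less than $1/10$. Condition (ii) of Theorem~\ref{thm:bohr} holds with $a=1$. Hence $\{f(p_n)\}$ stays in one fixed interval of length $1/10$ for arbitrarily long runs of $n$.
\end{proof}

\section{Sieving along polynomial orbits}\label{sec:sieve}
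It remains to prove Theorem~\ref{thm:sieve}. We take the sieve weights from Maynard \cite[Proposition~6.1 and \S\S7--8]{May16}. The statement below is the case of all integers and all primes, with $B=1$, $\theta=1/4$, and $R=x^{1/30}$ in his notation. For the forms considered here, his distribution hypothesis follows from the Bombieri--Vinogradov theorem.

\begin{theorem}\label{thm:maynard}
Let $k$ exceed a suitable absolute constant, fix $A_0\ge1$, and let $x$ be large in terms of $k$ and $A_0$. Let $L_i(v)=Qv+b_i$, for $1\le i\le k$, be distinct integer forms with $1\le Q\le(\log x)^{A_0}$ and $0\le b_i\le x(\log x)^{A_0}$, whose product has no fixed prime divisor. Put $W_k=\prod_{p\le2k^2}p$. Then there are real numbers $\lambda_{d_1,\ldots,d_k}\ll_k(\log x)^k$, supported on $d_1\cdots d_k\le x^{1/30}$, such that
\[
\nu(v)=\one_{(L_1(v)\cdots L_k(v),W_k)=1}\Big(\sum_{d_i\mid L_i(v)\ \forall i}\lambda_{d_1,\ldots,d_k}\Big)^2
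\]
satisfies
\[
\sum_{x\le v<2x}\nu(v)\gg_k x(\log x)^k,
\qquad
\sum_{\substack{x\le v<2x\\L_i(v)\text{ prime}}}\nu(v)\gg\frac{\log k}{k}\sum_{x\le v<2x}\nu(v)\quad(1\le i\le k).
\]
The second implied constant is absolute.
\end{theorem}

As in \cite{GT12a}, each filtered nilmanifold carries a Mal'cev basis, which determines a metric and the size $|\eta|$ of a horizontal character $\eta$. The nilmanifold has \emph{complexity at most $L$} if this basis is $L$-rational. We regard horizontal characters as homomorphisms $\eta\colon G\to\R$ with $\eta(\Gamma)\subseteq\Z$, so that $\eta\circ g$ is a real polynomial. In this section, exponents written $O(1)$ depend only on the dimension and the degree $s$ of the nilmanifold.

Say that $g$ is \emph{$L$-obstructed on $[X]$} if there is a horizontal character $\eta$ with $0<|\eta|\le L$ such that
\[
\eta(g(n))=\sum_{j=0}^s\alpha_jn^j,\qquad\snorm{\alpha_j}\le LX^{-j}\quad(1\le j\le s).
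\]
The next two lemmas are due to Green and Tao.

\begin{lemma}\label{lem:GT}
Let $L\ge3$, and let $C_0$ be sufficiently large in terms of $s$.
\begin{enumerate}
\item[(a)] Suppose that $G/\Gamma$ has complexity at most $L$, that $\Psi$ has mean zero and Lipschitz norm at most $L$, and that $|\sum_{n\in[X]}\Psi(g(n)\Gamma)|\ge X/L$. Then $g$ is $L^{O(1)}$-obstructed on $[X]$.
\item[(b)] Let $1\le j\le s$ and $0<\varepsilon\le L^{-C_0}$. Suppose that $\snorm{\alpha n^j+\beta}\le\varepsilon$ for at least $D/L$ integers $n\in[D]$, and that $\beta=0$ or $D\ge L^{C_0}$. Then $\snorm{q\alpha}\le\varepsilon L^{O(1)}D^{-j}$ for some positive integer $q\le L^{O(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is \cite[Theorem~2.9]{GT12a}, after multiplying the character by $s!$ to pass from the binomial basis to the monomial basis. Part (b) follows from \cite[Lemma~4.5]{GT12a} when $D\ge L^{C_0}$. If $D<L^{C_0}$ and $\beta=0$, take $q=n^j$ for any one of the given $n$.
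\end{proof}

\begin{lemma}\label{lem:factor}
Fix a filtered nilmanifold $G/\Gamma$. There is $C\ge2$, depending only on its dimension and degree, such that the following holds for every fixed $A\ge1$ and all sufficiently large $X$. For each polynomial sequence $g$ there are integers
\[
\log X\le M\le(\log X)^{O_A(1)},\qquad 1\le q\le M
\]
with this property. Given an interval $I\subseteq[1,X]$ of length at most $X/M^C$ and a class $b\pmod q$, there are
\begin{itemize}
\item a filtered nilmanifold $Y=G_Y/\Gamma_Y$ of complexity at most $M^C$, with dimension and degree at most those of $G/\Gamma$,
\item a polynomial sequence $g_Y$ in $G_Y$ which is not $M^A$-obstructed on $[X]$, and
\item a map $\pi\colon Y\to G/\Gamma$ with Lipschitz constant at most $M^C$,
\end{itemize}
such that $g(n)\Gamma$ is within distance $1/M$ of $\pi(g_Y(n)\Gamma_Y)$ for all $n\in I$ with $n\equiv b\pmod q$.
\end{lemma}
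\begin{proof}
This is the factorization theorem \cite[Theorem~1.19]{GT12a}, in the form used in \cite[\S2]{GT12b}. For $A'$ large in terms of $A$, it gives $M$ and a decomposition $g=\epsilon g'\gamma$. Here $\epsilon$ is $(M,X)$-smooth, $g'$ is totally $M^{-A'}$-equidistributed on $[X]$ in the subnilmanifold defined by a subgroup $G'$, and $\gamma(n)\Gamma$ has period $q\le M$. On the class $b$ write $\gamma(n)\Gamma=\gamma_0\Gamma$ with $\gamma_0$ in the standard fundamental domain, and fix an integer $n_0\in I$. Set
\[
G_Y=\gamma_0^{-1}G'\gamma_0,\quad\Gamma_Y=G_Y\cap\Gamma,\quad g_Y=\gamma_0^{-1}g'\gamma_0,\quad\pi(y\Gamma_Y)=\epsilon(n_0)\gamma_0y\Gamma.
\]
The approximation follows from the smoothness of $\epsilon$. The complexity and Lipschitz bounds are verified in \cite[\S2 and Appendix~B]{GT12b}, where it is also shown that $g_Y$ is totally $M^{-c'A'+O(1)}$-equidistributed, with $c'>0$ depending only on the dimension and degree.

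If $\eta$ were an $M^A$-obstruction for $g_Y$, then $e^{2\pi i\eta(g_Y(n))}$ would be nearly constant on an initial interval of length $\gg X/M^A$. The function $e^{2\pi i\eta}$ has mean zero and Lipschitz norm at most $M^{A+O(1)}$, so this contradicts total equidistribution once $A'$ is large.
\end{proof}

We next show that unobstructed sequences have cancellation in progressions, both over the integers and over the primes. Results of this type, with better levels of distribution for the primes, are due to Shao and Ter\"av\"ainen \cite{ST21}. We include a proof of the version we need, following the treatment of bilinear sums in \cite[\S3]{GT12b}. We will repeatedly use the fact that if $0\le E(d)\le2X/d$, then by Cauchy--Schwarz
\begin{equation}\label{eq:CS}
\sum_{d\le D}\tau(d)^jE(d)\ll_j(\log X)^{O_j(1)}\Big(X\sum_{d\le D}E(d)\Big)^{1/2}\qquad(D\le X).
\end{equation}

\begin{lemma}\label{lem:BV}
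Fix $A_0\ge1$, let $X$ be large, and let $\log X\le L\le(\log X)^{A_0}$. Suppose that $G/\Gamma$ has complexity at most $L$ and that $\Psi\colon G/\Gamma\to[-1,1]$ has mean zero and Lipschitz norm at most $L$. Put $\psi(n)=\Psi(g(n)\Gamma)$ and
\[
E(d)=\max_P\Big|\sum_{n\in P}\psi(n)\Big|,\qquad E^*(d)=\max_P\Big|\sum_{\substack{p\in P\\p\text{ prime}}}\psi(p)\Big|,
\]
where $P$ runs over the progressions in $[X]$ with common difference $d$. If
\[
\sum_{d\le X^{3/4}}E(d)\ge\frac XL\qquad\text{or}\qquad\sum_{d\le X^{1/12}}E^*(d)\ge\frac XL,
\]
then $g$ is $L^{O(1)}$-obstructed on $[X]$.
\end{lemma}
\begin{proof}
Assume the first inequality. Since $E(d)\le2X/d$, there is $D\le X^{3/4}$ such that $E(d)\ge X/(DL^{O(1)})$ for at least $D/L^{O(1)}$ values of $d\in[D,2D)$. For each of them, write an extremal progression as $\{c_d+dt:t\in[T_d]\}$, where
\[
|c_d|\le X,\qquad X/(DL^{O(1)})\le T_d\le2X/D.
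\]
By Lemma~\ref{lem:GT}(a), the polynomial sequence $t\mapsto g(c_d+dt)$ is $L^{O(1)}$-obstructed on $[T_d]$. Only $L^{O(1)}$ characters can occur, so a single nontrivial $\eta$ serves for at least $D/L^{O(1)}$ values of $d$. Writing $\eta(g(n))=\sum_i\alpha_in^i$, we have for these $d$ that
\begin{equation}\label{eq:coeff}
\Big\lVert d^j\sum_{i=j}^s\binom ij\alpha_ic_d^{\,i-j}\Big\rVert\le L^{O(1)}(D/X)^j\qquad(1\le j\le s).
\end{equation}

We now induct downwards on $j$. Suppose that a positive integer $q\le L^{O(1)}$ satisfies $\snorm{q\alpha_i}\le L^{O(1)}X^{-i}$ for all $i>j$; when $j=s$ we take $q=1$. After multiplying by $q$, each term with $i>j$ in \eqref{eq:coeff} is within $L^{O(1)}(D/X)^j$ of an integer. Hence
\[
\snorm{q\alpha_jd^j}\le L^{O(1)}(D/X)^j
\]
for at least $D/L^{O(1)}$ values of $d\in[2D]$. The right side is at most $X^{-1/5}$, so Lemma~\ref{lem:GT}(b) gives a positive integer $q'\le L^{O(1)}$ with $\snorm{q'q\alpha_j}\le L^{O(1)}X^{-j}$. Replace $q$ by $q'q$ and continue. After $s$ steps, $q\eta$ is the required obstruction.

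Now assume the second inequality. A progression of difference $d$ whose terms are not coprime to $d$ contains at most one prime. Proper prime powers contribute $O(X^{2/3})$ in total over all $d\le X^{1/12}$. By partial summation, there are therefore progressions $P_d\subseteq[X]$ of difference $d$, with terms coprime to $d$, and a choice of signs such that
\[
\sum_n\Lambda(n)u(n)\psi(n)\gg\frac XL,\qquad u=\sum_{d\le X^{1/12}}\pm\one_{P_d}.
\]
Apply Vaughan's identity
\[
\Lambda=\Lambda_{\le z}+\mu_{\le z}*\log-\mu_{\le z}*\Lambda_{\le z}*1+\mu_{>z}*\Lambda_{>z}*1,\qquad z=X^{1/3}.
\]
The first term contributes $O(X^{1/2})$. For $a\le z^2$, the multiples of $a$ in $P_d$ form either the empty set or a progression of difference $ad\le X^{3/4}$. So, after partial summation, the next two terms contribute
\[
\ll\log X\sum_{e\le X^{3/4}}\tau(e)E(e).
\]
If this is $\gg X/L$, then we are done by \eqref{eq:CS} and the first part.

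Otherwise the last term contributes $\gg X/L$. Note that $0\le\Lambda_{>z}*1\le\log$. A dyadic decomposition gives $U,V\ge X^{1/3}$ with $UV\le X$, and coefficients $x_a,y_b\in[-1,1]$, such that
\begin{equation}\label{eq:typeII}
\Big|\sum_{U<a\le2U}\ \sum_{V<b\le2V}x_ay_b\,u(ab)\psi(ab)\Big|\ge\frac X{L^{O(1)}}.
\end{equation}
For fixed $b$ and $d$, the integers $a\in(U,2U]$ with $ab\in P_d$ form either the empty set or a progression of difference $d$. The left side of \eqref{eq:typeII} is thus $O(UV\log X)$, and so $UV\ge X/L^{O(1)}$.

Let $E_{b,b'}(e)$ be defined like $E(e)$, but for the sequence $a\mapsto\psi(ab)\psi(ab')$ on $[2U]$. Apply Cauchy--Schwarz in $a$ to \eqref{eq:typeII} and expand $u(ab)u(ab')$. Each pair $d,d'$ restricts $a$ to a progression, possibly empty, of difference $e=\lcm(d,d')$. This gives
\[
\sum_{V<b,b'\le2V}\ \sum_{e\le X^{1/6}}\tau(e)^2E_{b,b'}(e)\ge\frac{UV^2}{L^{O(1)}}.
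\]
The inner sum is always $O(U(\log X)^4)$, so it is at least $U/L^{O(1)}$ for at least $V^2/L^{O(1)}$ pairs $(b,b')$. The function $\Psi\otimes\Psi$ has mean zero on $(G/\Gamma)^2$, and $X^{1/6}\le(2U)^{3/4}$. By \eqref{eq:CS} and the first part, for each such pair the sequence $a\mapsto(g(ab),g(ab'))$ is $L^{O(1)}$-obstructed on $[2U]$.

A single nontrivial character $(\eta,\eta')$ serves for at least $V^2/L^{O(1)}$ pairs, and by symmetry we may assume $\eta\ne0$. Let $\alpha_j$ and $\alpha_j'$ be the coefficients of $\eta\circ g$ and $\eta'\circ g$. For some fixed $b'$ there are at least $V/L^{O(1)}$ values of $b\in[2V]$ with
\[
\snorm{\alpha_jb^j+\alpha_j'(b')^j}\le L^{O(1)}U^{-j}\qquad(1\le j\le s).
\]
Since $U,V\ge X^{1/3}$, Lemma~\ref{lem:GT}(b) gives positive integers $q_j\le L^{O(1)}$ with
\[
\snorm{q_j\alpha_j}\le L^{O(1)}(UV)^{-j}\le L^{O(1)}X^{-j}.
\]
Then $q_1\cdots q_s\eta$ is the required obstruction.
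\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sieve}]
Choose $k\le e^{O(m)}$ so large that the weights of Theorem~\ref{thm:maynard} satisfy
\begin{equation}\label{eq:excess}
\sum_{x\le v<2x}\nu(v)\big(\#\{i:L_i(v)\text{ prime}\}-m\big)\ge\sum_{x\le v<2x}\nu(v)\ge x
\end{equation}
for large $x$. From now on, implied multiplicative constants may depend on $m$, $W$, $\cH$, $G/\Gamma$, and the functions $F_J$, but not on $g$ or $N$. Put $X=3N$ and $h^*=\max\cH$. Let $C$ be as in Lemma~\ref{lem:factor}. Take $B$ large in terms of $C$ and $k$, and then take $A$ large in terms of $B$ and the dimension and degree of $G/\Gamma$. Let $M$ and $q$ be given by that lemma.

\emph{Passing to a progression.} By $W$-admissibility and the Chinese remainder theorem, there is a multiple $b$ of $W$ such that $(b+h,qW)=1$ for all $h\in\cH$. Let $I=[N,N+N/M^C]$, and take $Y$, $g_Y$, and $\pi$ from Lemma~\ref{lem:factor} for this $I$ and $b$. Write $y(n)=g_Y(n)\Gamma_Y$. On the progression $P_0=\{n\in I:n\equiv b\pmod{qW}\}$ we have
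\begin{equation}\label{eq:approx}
F_J(g(n)\Gamma)=F_J(\pi(y(n)))+O(1/M)\qquad\text{for every }J.
\end{equation}

Let $\Psi\colon Y\to[-1,1]$ have mean zero and Lipschitz norm at most $M^{C+1}$. For $0\le h\le h^*$, let $E_h$ and $E_h^*$ be the quantities of Lemma~\ref{lem:BV} for the sequence $n\mapsto\Psi(y(n-h))$. We claim that
\begin{equation}\label{eq:saving}
\sum_{d\le X^{1/12}}\big(E_h(d)+E_h^*(d)\big)\le2XM^{-B}.
\end{equation}
If not, Lemma~\ref{lem:BV} with $L=M^B$ shows that $g_Y(\cdot-h)$ is $M^{O(B)}$-obstructed on $[X]$. By the binomial theorem, a shift by $h$ changes the bounds on the coefficients only by a bounded factor. Thus $g_Y$ would be $M^A$-obstructed, a contradiction.

\emph{Choosing the tuple.} Apply \eqref{eq:saving} to $\Psi=F_J\circ\pi-\int_YF_J\circ\pi$, keeping only the term $E_0(qW)$. Since $|P_0|\gg N/M^{C+1}$, it follows from \eqref{eq:approx} that the average of $F_J(g(n)\Gamma)$ over $P_0$ is $\int_YF_J\circ\pi+o(1)$. By \eqref{eq:cover}, we may therefore fix $J$ with
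\[
\int_YF_J\circ\pi\ge2\kappa,\qquad\kappa=2^{-|\cH|-2}.
\]
Set $\Phi=\max(F_J\circ\pi-\kappa,0)$ and $\rho=\int_Y\Phi\ge\kappa$. By \eqref{eq:approx}, for $n\in P_0$ and large $N$,
\begin{equation}\label{eq:positive}
\Phi(y(n))>0\quad\Longrightarrow\quad F_J(g(n)\Gamma)>0.
\end{equation}

\emph{Removing the other primes.} Here we follow \cite{BFT15}. For each integer $t\in[0,h^*]\setminus J$, choose a different prime $\ell_t>h^*$ not dividing $qW$. As $qW$ has $O(\log M)$ prime factors, we can take $\ell_t\le(\log M)^2$. Then $Q=qW\prod_t\ell_t\le M^2$ for large $N$. Let
\[
P=\{n\in P_0:\ell_t\mid n+t\text{ for all }t\}.
\]
This is a progression of difference $Q$ with $x:=|P|\gg N/M^{C+2}$ terms. For $n\in P$, every prime in $[n,n+h^*]$ belongs to $n+J$. Also $(n+h,Q)=1$ for $h\in J$, by the choice of $b$ and because $0<|h-t|<\ell_t$.

\emph{Sieving.} Write $P=\{Qv+b_0:x\le v<2x\}$, where $0\le b_0\le2N$. The product of the forms $Qv+b_0+h$, $h\in J$, has no fixed prime divisor. For primes dividing $Q$ we have just checked this, and for the other primes it follows from the admissibility of $\cH$. Since $M$ is at most a fixed power of $\log N$, Theorem~\ref{thm:maynard} applies to these forms. We regard the resulting weight $\nu$ as a function of $n=Qv+b_0\in P$.

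Expand the square defining $\nu$ and split $v$ into classes modulo $W_k$. This writes $\nu$ as a linear combination of indicator functions of subprogressions of $P$, with differences
\[
d=Q\lcm(W_k,d_1,\ldots,d_k,d_1',\ldots,d_k')\le QW_kx^{1/15}\le X^{1/12}.
\]
The absolute values of the coefficients belonging to a given $d$ sum to $O((\tau(d)\log X)^{2k})$. Let $R(n)$ be the number of primes in $n+J$, and take $\Psi=\Phi-\rho$. By \eqref{eq:CS} and \eqref{eq:saving},
\begin{align*}
\Big|\sum_{n\in P}\nu(n)\Psi(y(n))(R(n)-m)\Big|
&\ll\sum_{d\le X^{1/12}}(\tau(d)\log X)^{2k}\Big(E_0(d)+\sum_{h\in J}E_h^*(d)\Big)\\
&\ll(\log X)^{O_k(1)}XM^{-B/2}.
\end{align*}
This is $o(x)$, because $M\ge\log X$ and $B$ is large in terms of $C$ and $k$. Together with \eqref{eq:excess}, it yields
\[
\sum_{n\in P}\nu(n)\Phi(y(n))(R(n)-m)\ge(\rho-o(1))x>0.
\]
As $\nu$ and $\Phi$ are nonnegative, some $n\in P$ has $\Phi(y(n))>0$ and $R(n)>m$. The primes in $n+J$ are consecutive, and $F_J(g(n)\Gamma)>0$ by \eqref{eq:positive}.
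\end{proof}

\end{document}
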